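\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{rem}[theor]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Mc}{\mathcal{M}_{n,d}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\Inc}{\mathcal{S}}
\newcommand{\Event}{\mathcal{E}}
\newcommand{\idmat}{{\rm Id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\one}{\mathbf{1}}

\title{A short proof of the smallest singular value bound for shifted
$d$-regular random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $M$ be chosen uniformly among the $n\times n$ matrices with $0/1$ entries whose
row and column sums all equal $d$. We give a short proof that, for
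$C<d\leq cn/\log n$ and any fixed complex $z$ with $|z|\leq d/6$, the smallest
singular value of $M-z\,\idmat$ is at least $c(dn)^{-2}$ with probability at least
$1-C\log^2 d/\sqrt d$. This contains a theorem of Litvak, Lytova, Tikhomirov,
Tomczak-Jaegermann and Youssef, who obtained the bound $n^{-6}$ with the same
probability in a slightly smaller range of $d$. The proof uses one expansion
estimate, one net in the $\ell_1$-norm, and a first moment count of switchings.
Apart from the volumetric bound for nets, the only result it quotes is the
Littlewood--Offord inequality.
\end{abstract}

\noindent
{\small \bf AMS 2010 Classification:}
{\small primary: 60B20, 15B52, 05C80; secondary: 46B09, 60C05}

\tableofcontents

\section{Introduction}
\label{s:intro}

A basic question of non-asymptotic random matrix theory is how far a random square
matrix $A$ is from being singular. This distance is the smallest singular value
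\[
  s_n(A)=\min_{\|x\|_2=1}\|Ax\|_2 .
\]
Lower bounds for it control the condition number of $A$. When they hold for the shifts
$A-z\,\idmat$, they are also a main step in finding the limiting distribution of the
eigenvalues. We refer to the surveys \cite{BC,T-ICM}, and to \cite{LPRT,RV,TV} for
matrices with independent entries.

Here the entries are dependent and most of them are zero. For integers $d\leq n$, let
$\Mc$ consist of the $n\times n$ matrices with $0/1$ entries and with all row and
column sums equal to $d$. Equivalently, $\Mc$ is the set of adjacency matrices of
$d$-regular directed graphs, with loops permitted. Throughout, $\Prob$ is the uniform
probability on $\Mc$.

Cook \cite{Cook-adj} proved that a random $M\in\Mc$ is invertible with high probability
when $\min(d,n-d)\geq C\log^2 n$. Litvak, Lytova, Tikhomirov, Tomczak-Jaegermann and
Youssef \cite{LLTTY-adj} reached all degrees above a large constant; for fixed
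$d\geq 3$ see Huang \cite{Huang} and M\'esz\'aros \cite{Mes}. Quantitative bounds for
shifted matrices of at least polylogarithmic degree were obtained in \cite{Cook-circ}
and, for sums of permutation matrices, in \cite{BCZ}. The main theorem of \cite{LLTTY}
then gave
\begin{equation}\label{old}
  \Prob\big\{s_n(M-z\,\idmat)\geq n^{-6}\big\}\geq 1-C\log^2 d/\sqrt d
\end{equation}
for $C<d<cn/((\log n)(\log\log n))$ and $|z|\leq d/6$. It was used in
\cite{LLTTY-circ} to prove the circular law for slowly growing degrees.

Later work treats the two ends of the range. For $d$ and $n-d$ proportional to $n$, Jain,
Sah and Sawhney \cite{JSS} found the optimal lower tail of $s_n(M)$. For fixed $d$ and
Gaussian rational $z\notin\{0,d\}$, He and Huang \cite{HH} showed that
$s_n(M-z\,\idmat)\geq e^{-o(n)}$ with probability tending to one, and derived the
oriented Kesten--McKay law. Neither result implies \eqref{old}. The method of
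\cite{LLTTY} has recently been adapted in \cite{LLY} to matrices in which only the row
sums are fixed.

The purpose of this note is to give a much simpler proof of \eqref{old}. It yields a
somewhat stronger statement.

\begin{theor}\label{mainth}
There exist absolute constants $C>1>c>0$ such that, whenever $C<d\leq cn/\log n$ and
$z\in\C$ satisfies $|z|\leq d/6$,
\[
  \Prob\Big\{M\in\Mc:\ s_n(M-z\,\idmat)\geq \frac{c}{d^2n^2}\Big\}
  \geq 1-\frac{C\log^2 d}{\sqrt d}.
\]
\end{theor}

In this range $c(dn)^{-2}\geq n^{-4}$, and the range contains that of \eqref{old}.
So Theorem~\ref{mainth} implies \eqref{old}.

\smallskip

We now outline the proof and say where its ingredients come from. As in
\cite{Cook-adj,Cook-circ,LLTTY-adj,LLTTY}, there are two steps. The first shows that a
vector which is nearly annihilated by the matrix cannot be almost constant. The second
applies anti-concentration to the remaining vectors.

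In \cite{LLTTY} the first step is done in the Euclidean norm. Vectors are classified as
gradual or steep, the steep ones are subdivided by the position and size of a jump in
their non-increasing rearrangement, and nets are built block by block. We use the
$\ell_1$-norm instead. A theorem of Berinde, Gilbert, Indyk, Karloff and Strauss
\cite[Theorem~1]{BGIKS}, known in compressed sensing as the RIP-1 property, says that the
adjacency matrix of a very good expander acts on sparse vectors almost as a multiple of
an $\ell_1$-isometry. We reprove it in Lemma~\ref{l:rip}. It covers every vector that is
constant outside $cn/d$ coordinates, however its entries decay. One ordinary
$\ell_1$-net then takes us from $cn/d$ to $cn/\log d$ coordinates, and no classification
of vectors is needed. The estimate for a single point of the net uses the conditioning
of \cite[Lemma~3.9]{LLTTY}, followed by a direct count.

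In the second step, let $u$ and $v$ be left and right approximate null vectors. Call a
switching in rows $i,j$ and columns $k,l$ \emph{separating} if $u_i$ is far from $u_j$
and $v_k$ is far from $v_l$. Regularity and the triangle inequality show that a nearly
singular matrix has at least $cn^2d^2/\log^2 d$ separating switchings. The
Littlewood--Offord inequality shows that their expected number is at most $2n^2d^{3/2}$.
Markov's inequality finishes the proof. This count replaces several parts of
\cite[Section~4]{LLTTY}: the reduction to distances, the estimates on zero submatrices
and on overlaps of rows, and the three-way partition of classes of matrices.

Resampling two rows in order to apply the Littlewood--Offord inequality is Cook's idea
\cite{Cook-adj,Cook-circ}. Testing a whole class of matrices against an approximate null
vector of one of its members, and grouping columns in pairs, appear in
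\cite[Lemma~4.7 and Claim~4.8]{LLTTY}. For fixed $d$, He and Huang \cite{HH} use a related
count, of the column transpositions that affect both bottom singular subspaces.
References to numbered statements of \cite{LLTTY} follow its arXiv version.

\section{Preliminaries}
\label{s:prelim}

The phrase ``$d$ is large enough'' means that $d$ exceeds a suitable absolute constant.
We write $[n]=\{1,\dots,n\}$, $\one=(1,\dots,1)\in\C^n$, and $e_1,\dots,e_n$ for the
standard basis. The inner product is $\langle x,y\rangle=\sum_i x_i\bar y_i$.
For $M=(\mu_{ik})\in\Mc$, the $i$-th row is $R_i(M)$, and $M_z:=M-z\,\idmat$.
Since the column sums of $M$ equal $d$,
\begin{equation}\label{norm}
  \|Mx\|_1\leq d\|x\|_1 \quad\mbox{and}\quad \|M_zx\|_1\leq 2d\|x\|_1
  \qquad (x\in\C^n,\ |z|\leq d).
\end{equation}

We use two standard counting bounds. First,
$\sum_{r\leq\alpha n}\binom nr\leq(e/\alpha)^{\alpha n}$ for $0<\alpha\leq1$. Second, for
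$0<\varepsilon\leq 1$ the unit sphere of an $N$-dimensional real normed space contains an
$\varepsilon$-net with at most $(3/\varepsilon)^N$ points. We also need the
Littlewood--Offord inequality, in the sharp form proved by Erd\H{o}s \cite{Er} for real
coefficients and by Kleitman \cite{Kl} in general.

\begin{prop}\label{p:LO}
Let $\xi_1,\dots,\xi_t$ be independent and uniform on $\{0,1\}$, and let
$a_1,\dots,a_t\in\C$ have moduli at least $\rho>0$. For any $b\in\C$, the probability that
$|b+\sum_r\xi_ra_r|<\rho/2$ is at most $2^{-t}\binom{t}{\lfloor t/2\rfloor}\leq t^{-1/2}$.
\end{prop}

An \emph{edge} of $M\in\Mc$ is a position $(i,k)$ with $\mu_{ik}=1$. There are $dn$ edges.
Two edges $(i,k)$ and $(j,l)$ are \emph{switchable} if $\mu_{il}=\mu_{jk}=0$. In that case
replacing them by $(i,l)$ and $(j,k)$ gives another matrix of $\Mc$; this operation is a
\emph{switching}. Given $(i,k)$, exactly $d^2$ edges $(j,l)$ have $\mu_{il}=1$ and exactly
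$d^2$ have $\mu_{jk}=1$. Hence
\begin{equation}\label{conflict}
  \mbox{each edge is switchable with all but at most $2d^2$ edges.}
\end{equation}

For $J\subset[n]$, let $S_J=S_J(M)$ be the set of rows that contain an edge in a column
of $J$. Put $\gamma:=1/2000$ and
\[
  \Omega:=\Big\{M\in\Mc:\ |S_J|\geq \tfrac78\, d|J|\ \mbox{ for all }J\subset[n]
  \mbox{ with }|J|\leq \gamma n/d\Big\}.
\]
The next lemma is a weak form of \cite[Theorem~2.2]{LLTTY-adj}. We include a proof.

\begin{lemma}[Expansion]\label{l:exp}
If $d$ is large enough, then $\Prob(\Omega)\geq1-1/d$.
\end{lemma}

\begin{proof}
Fix $J$ with $1\leq p:=|J|\leq\gamma n/d$ and put $\theta:=dp/n\leq\gamma$. Let
$\mathcal M_t$ be the set of matrices with $|S_J|=dp-t$.

Take $t\geq1$ and $M\in\mathcal M_t$. At least $t$ of the $dp$ edges in the columns $J$
share their row with another of these edges. Let $(i,k)$ be one of them. By
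\eqref{conflict}, it is switchable with at least $dn-d^2p-2d^2\geq dn/2$ edges $(j,l)$
having $j\notin S_J$. Such a switching adds $j$ to $S_J$ and removes nothing from it, so
the resulting matrix $M'$ lies in $\mathcal M_{t-1}$.

The matrix $M$ and the switching are determined by $M'$ and its two new edges. There are
at most $dp$ choices for $(j,k)$, since $k\in J$. There are at most $d^2p$ choices for
$(i,l)$, since $i\in S_J(M')$. Thus
$t\,(dn/2)\,|\mathcal M_t|\leq d^3p^2\,|\mathcal M_{t-1}|$, and by induction
\[
  \Prob(\mathcal M_t)\leq\frac{(2dp\theta)^t}{t!}\leq\Big(\frac{2e\,dp\,\theta}{t}\Big)^t .
\]
For $t>dp/8$ this is at most $(16e\theta)^t\leq\theta^{t/2}$, because $(16e)^2\gamma<1$.
Summing over such $t$ gives $\Prob\{|S_J|<7dp/8\}\leq2\theta^{dp/16}$. There are at most
$(en/p)^p=(ed/\theta)^p$ sets of size $p$. So, for large enough $d$,
\[
  \Prob(\Omega^c)\leq 2\sum_{p\geq1}\big(ed\,\gamma^{d/16-1}\big)^p\leq \frac1d. \qedhere
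\]
\end{proof}

\section{Almost constant vectors}
\label{s:ac}

In this section we bound $\|M_zy\|_1$ from below for vectors $y$ with many equal
coordinates. Throughout the section, $d$ is large enough, $d\leq\gamma n/2$, and
$z\in\C$ is fixed with $|z|\leq d/6$.

\subsection{Definitions and main result}

Choose an absolute constant $\beta\in(0,1)$ so small that
$(e/\beta)^\beta\leq2^{\gamma/16}$, and set
\begin{equation}\label{param}
  \eta:=\beta/40,\qquad a:=\gamma/1000,\qquad \delta:=a/\log d .
\end{equation}
Let $\BB$ be the set of vectors in $\C^n$ that are constant outside some set of at most
$\delta n$ coordinates.

\begin{theor}\label{t:ac}
With probability at least $1-2/d$,
\[
  \|M_zy\|_1\geq\eta\,\|y\|_1\qquad\mbox{for all } y\in\BB .
\]
\end{theor}

\subsection{Sparse perturbations of constant vectors}

The case $\lambda=0$ of the following deterministic lemma is the RIP-1 inequality of
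\cite{BGIKS}.

\begin{lemma}\label{l:rip}
Let $M\in\Omega$ and $y=\lambda\one+x$, where $\lambda\in\C$ and
$|\supp x|\leq\gamma n/d$. Then $\|My\|_1\geq\frac34\,d\,\|y\|_1$.
\end{lemma}

\begin{proof}
For $r\geq 0$ let $J(r):=\{k:|x_k|>r\}$. Since $M\in\Omega$,
\[
  \sum_{i}\max_k\mu_{ik}|x_k|=\int_0^\infty|S_{J(r)}|\,dr
  \geq\frac{7d}8\int_0^\infty|J(r)|\,dr=\frac{7d}8\,\|x\|_1 .
\]
The triangle inequality gives $|(Mx)_i|\geq2\max_k\mu_{ik}|x_k|-\sum_k\mu_{ik}|x_k|$.
Summing over $i$, we get $\|Mx\|_1\geq(\frac74-1)d\|x\|_1=\frac34d\|x\|_1$.

Now $My=d\lambda\one+Mx$, and $Mx$ vanishes outside the set $S:=S_{\supp x}$, which has at
most $\gamma n\leq n/8$ elements. Treating $S$ and its complement separately,
\[
  \|My\|_1\geq\|Mx\|_1+(n-2|S|)\,d|\lambda|
  \geq\tfrac34\,d\,\big(\|x\|_1+n|\lambda|\big)\geq\tfrac34\,d\,\|y\|_1. \qedhere
\]
\end{proof}

\subsection{A probability bound for a fixed vector}

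\begin{lemma}[Individual probability]\label{l:ind}
Suppose that $\|y\|_1=1$ and that at least $n/2$ coordinates of $y$ have a common value
$\lambda$. Then
\[
  \Prob\big\{M\in\Omega:\ \|M_zy\|_1\leq2\eta\big\}\leq2^{-\gamma n/16}.
\]
\end{lemma}

\begin{proof}
Put $\tau:=1/(10n)$, $m:=\lfloor\gamma n/(2d)\rfloor\geq\gamma n/(4d)$, and
$L:=\{k:|y_k-\lambda|\geq\tau\}$.

Suppose first that $|L|<m$. Let $y'$ be equal to $y$ on $L$ and to $\lambda$ elsewhere, so
that $\|y-y'\|_1\leq1/10$. For every $M\in\Omega$, Lemma~\ref{l:rip} and \eqref{norm} give
\[
  \|M_zy\|_1\geq\|My'\|_1-d\|y-y'\|_1-|z|
  \geq\Big(\frac34\cdot\frac9{10}-\frac1{10}-\frac16\Big)d>2\eta .
\]
So the event in question is empty.

Now suppose that $|L|\geq m$. Fix $J\subset L$ and $J'\subset\{k:y_k=\lambda\}$, each of
size $m$, and put $K:=J\cup J'$. For $M\in\Mc$, let $I$ be the set of rows with exactly one
edge in the columns $K$. Let $U\subset I$ consist of the rows for which the column of this
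edge is in $J$. Counting the edges in the columns $K$ gives $2dm\geq|I|+2(|S_K|-|I|)$. If
$M\in\Omega$, then $|S_K|\geq7dm/4$, and so $|I|\geq3dm/2$. Each of $U$ and $I\setminus U$
has at most $dm$ elements. Therefore, for $M\in\Omega$,
\begin{equation}\label{UU}
  \min\big(|U|,\,|I\setminus U|\big)\geq dm/2\geq\gamma n/8 .
\end{equation}

Call two matrices equivalent if one is obtained from the other by permuting the rows of
the submatrix $I\times K$. Such a permutation preserves all row and column sums, the set
$I$, and the number $|U|$. Condition on an equivalence class that meets $\Omega$. Then $U$
is uniform among the subsets of $I$ of a given size. By \eqref{UU} and the inequality
$\binom{p+q}{p}\geq2^{\min(p,q)}$, there are at least $2^{\gamma n/8}$ such subsets.

The numbers $b_i:=\sum_{k\notin K}\mu_{ik}y_k-zy_i$ are constant on the class, and hence so
is the set
\[
  U_0:=\{i\in I:\ |b_i+\lambda|\geq\tau/2\}.
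\]
If $i\in U_0\setminus U$, then $(M_zy)_i=b_i+\lambda$. If $i\in U\setminus U_0$, then
$(M_zy)_i=(b_i+\lambda)+(y_k-\lambda)$ for some $k\in J$. In both cases
$|(M_zy)_i|\geq\tau/2$, so
\[
  \|M_zy\|_1\geq|U\triangle U_0|/(20n).
\]
Thus $\|M_zy\|_1\leq2\eta=\beta/20$ forces $|U\triangle U_0|\leq\beta n$. At most
$(e/\beta)^{\beta n}\leq2^{\gamma n/16}$ sets $U$ satisfy this, so its conditional
probability is at most $2^{-\gamma n/16}$. Averaging over the classes completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{t:ac}}

Since $d$ is large enough, $1\leq\delta n\leq n/2$ and $e/\delta\leq d$. The set $\BB$ is a
union of $\binom n{\lfloor\delta n\rfloor}\leq d^{\delta n}$ subspaces, each of real
dimension $2\lfloor\delta n\rfloor+2\leq4\delta n$. Therefore $\{y\in\BB:\|y\|_1=1\}$
contains a $d^{-2}$-net $\mathcal N$ in the $\ell_1$-norm with
\[
  |\mathcal N|\leq d^{\delta n}(3d^2)^{4\delta n}\leq d^{13\delta n}=e^{13an}.
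\]
By Lemmas~\ref{l:exp} and \ref{l:ind}, outside an event of probability at most
\[
  1/d+e^{13an}\,2^{-\gamma n/16}\leq1/d+e^{-\gamma n/40}\leq2/d
\]
we have $\|M_zy\|_1>2\eta$ for all $y\in\mathcal N$. Then \eqref{norm} gives
$\|M_zy\|_1\geq2\eta-2/d\geq\eta$ for all $y\in\BB$ with $\|y\|_1=1$. \qed

\section{Essentially non-constant vectors and the proof of the main theorem}
\label{s:nc}

The result of this section does not depend on Section~\ref{s:ac}, and holds for an
arbitrary shift. For $\rho,\delta\in(0,1)$, let $\Inc(\rho,\delta)$ be the set of
$x\in\C^n$ with $\|x\|_2=1$ such that
\[
  \big|\{i\leq n:\ |x_i-\lambda|>2\rho\}\big|\geq\delta n
  \qquad\mbox{for every }\lambda\in\C .
\]

\begin{theor}\label{t:nc}
Let $\rho,\delta\in(0,1)$ and $1\leq d\leq\delta n/8$, and let $W$ be a fixed complex
$n\times n$ matrix. Let $\Event$ be the set of $M\in\Mc$ for which there are
$u,v\in\Inc(\rho,\delta)$ with
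\begin{equation}\label{null}
  \|(M+W)^*u\|_2\leq\rho^2/4\quad\mbox{and}\quad\|(M+W)v\|_2\leq\rho^2/4 .
\end{equation}
Then $\Prob(\Event)\leq 24/(\delta^2\sqrt d)$.
\end{theor}

\subsection{Separating switchings}

For each $M\in\Event$ fix vectors $u=u(M)$ and $v=v(M)$ as in the theorem. An ordered pair
of switchable edges $(i,k)$, $(j,l)$ of $M$ is \emph{separating} if
\[
  |u_i-u_j|>\rho\quad\mbox{and}\quad|v_k-v_l|>\rho .
\]
By convention, matrices outside $\Event$ have no separating pairs. Let $N(M)$ be the number
of separating pairs of $M$. We bound it from below on $\Event$, and from above in
expectation.

\begin{lemma}\label{l:many}
Every $M\in\Event$ satisfies $N(M)\geq\delta^2d^2n^2/12$.
\end{lemma}

\begin{proof}
We count triples of pairwise switchable edges $f_r=(i_r,k_r)$, $r=1,2,3$, such that
\[
  |u_{i_1}-u_{i_2}|>2\rho\quad\mbox{and}\quad|v_{k_1}-v_{k_3}|>2\rho .
\]
There are $dn$ choices for $f_1$. Every row and every column contains $d$ edges, and
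$u,v\in\Inc(\rho,\delta)$. So by \eqref{conflict} there are at least $\delta dn-2d^2$
choices for $f_2$, and then at least $\delta dn-4d^2$ choices for $f_3$. Both numbers are
at least $\delta dn/2$. Hence there are at least $\delta^2(dn)^3/4$ triples.

In each triple, one of the pairs $(f_1,f_2)$, $(f_1,f_3)$, $(f_2,f_3)$ is separating.
Indeed, if the first two are not, then $|v_{k_1}-v_{k_2}|\leq\rho$ and
$|u_{i_1}-u_{i_3}|\leq\rho$. The triangle inequality then gives $|u_{i_2}-u_{i_3}|>\rho$
and $|v_{k_2}-v_{k_3}|>\rho$. It follows that the number of triples is at most
$3\,dn\,N(M)$.
\end{proof}

\begin{lemma}\label{l:few}
One has $\E N\leq2n^2d^{3/2}$.
\end{lemma}

\begin{proof}
Fix $i\neq j$. Let $N_{ij}$ be the number of separating pairs whose first edge is in row
$i$ and whose second edge is in row $j$. It suffices to show that
$\E N_{ij}\leq2d^{3/2}$.

Given $M$, the sets
\[
  T:=\supp R_i(M)\setminus\supp R_j(M),\qquad T':=\supp R_j(M)\setminus\supp R_i(M)
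\]
have the same size $q\leq d$. Edges $(i,k)$ and $(j,l)$ are switchable exactly when
$k\in T$ and $l\in T'$. Choose a uniformly random perfect matching $\pi$ between $T$ and
$T'$, and regard it as a set of $q$ \emph{unordered} pairs of columns. Each pair of $\pi$
corresponds to a switchable pair of edges of $M$. Let $X=X(M,\pi)$ count those that are
separating. If $q\geq1$, each pair in $T\times T'$ is matched with probability $1/q$, and
if $q=0$, then $N_{ij}=0$. Therefore
\begin{equation}\label{NX}
  \E N_{ij}\leq d\;\E X .
\end{equation}

Now condition on $\pi$ and on all rows other than $i$ and $j$. These rows determine
$R_i(M)+R_j(M)$. What remains is to decide, for each pair of $\pi$, which of its two
columns has its edge in row $i$ and which in row $j$. All $2^q$ choices give matrices of
$\Mc$, and each of them occurs together with $\pi$ with the same probability
$1/(q!\,|\Mc|)$. So $M$ is conditionally uniform on a set $Q$ of $2^q$ matrices. We claim
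that for every integer $t\geq1$ the set $Q_t:=\{M\in Q:\ X(M,\pi)\geq t\}$ satisfies
\begin{equation}\label{cube}
  |Q_t|\leq t^{-1/2}\,|Q| .
\end{equation}

We may assume that $Q_t$ is not empty. Fix any $M_0\in Q_t$ and put $v:=v(M_0)$. Write the
pairs of $\pi$ as $\{k_r,l_r\}$, $r\leq q$, where $(i,k_r)$ and $(j,l_r)$ are edges of
$M_0$. At least $t$ of the numbers $a_r:=v_{l_r}-v_{k_r}$ have modulus greater than $\rho$.
The matrices $M\in Q$ correspond bijectively to the vectors $\xi\in\{0,1\}^q$, where
$\xi_r=1$ means that the $r$-th pair has been switched, and
\[
  (M-M_0)v=\Big(\sum_{r\leq q}\xi_ra_r\Big)(e_i-e_j).
\]
Let $M\in Q_t$, and take the inner product with its own left vector $u:=u(M)$. By
\eqref{null}, applied to $M$ for $u$ and to $M_0$ for $v$,
\[
  \Big|\sum_{r\leq q}\xi_ra_r\Big|\,|u_i-u_j|
  =\big|\langle v,(M+W)^*u\rangle-\langle(M_0+W)v,u\rangle\big|\leq\rho^2/2 .
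\]
Since $X(M,\pi)\geq1$, we have $|u_i-u_j|>\rho$. Hence $|\sum_r\xi_ra_r|<\rho/2$ for every
$M\in Q_t$. The coefficients $a_r$ depend only on $M_0$ and $\pi$. Applying
Proposition~\ref{p:LO} to $t$ indices with $|a_r|>\rho$, with the other $\xi_r$ fixed, we
obtain \eqref{cube}.

Finally, $X\leq d$, so \eqref{cube} gives $\E X\leq\sum_{t=1}^d t^{-1/2}\leq2\sqrt d$.
Together with \eqref{NX}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:nc}]
By the two lemmas,
\[
  \Prob(\Event)\cdot\delta^2d^2n^2/12\leq\E N\leq2n^2d^{3/2}. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{mainth}}

Take $\eta$, $a$, $\delta$ from \eqref{param}, and set
\[
  \rho:=\frac{\eta}{10dn},\qquad c:=\min\Big(\frac a8,\ \frac{\eta^2}{400}\Big).
\]
The assumption $C<d\leq cn/\log n$, with $C$ large, gives $d\leq\delta n/8\leq\gamma n/2$.
So Theorems~\ref{t:ac} and \ref{t:nc} both apply.

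We have $M_z^*=M^T-\bar z\,\idmat$, and $M^T$ is uniform on $\Mc$. By Theorem~\ref{t:ac},
with probability at least $1-4/d$ both matrices $A\in\{M_z,M_z^*\}$ satisfy
\begin{equation}\label{good}
  \|Ay\|_1\geq\eta\|y\|_1\qquad\mbox{for all }y\in\BB .
\end{equation}

Assume \eqref{good}. We claim that every $x$ with $\|x\|_2=1$ and $\|Ax\|_2\leq\rho^2/4$
belongs to $\Inc(\rho,\delta)$. Otherwise, all but at most $\delta n$ coordinates of $x$
are within $2\rho$ of some $\lambda$. Replacing these coordinates by $\lambda$ gives
$y\in\BB$ with $\|x-y\|_1\leq2\rho n=\eta/(5d)$. Since $\|x\|_1\geq1$, we have
$\|y\|_1\geq4/5$. By \eqref{good} and \eqref{norm},
\[
  \frac{4\eta}5\leq\|Ay\|_1\leq\sqrt n\,\|Ax\|_2+2d\,\|x-y\|_1
  \leq\frac\eta{10}+\frac{2\eta}5 ,
\]
which is a contradiction.

Suppose now that \eqref{good} holds for both matrices and that
$s_n(M_z)=s_n(M_z^*)\leq\rho^2/4$. Then there are unit vectors $u,v$ satisfying
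\eqref{null} with $W=-z\,\idmat$. By the claim they lie in $\Inc(\rho,\delta)$, so
$M\in\Event$. Theorem~\ref{t:nc} yields
\[
  \Prob\Big\{s_n(M-z\,\idmat)\leq\frac{\eta^2}{400\,d^2n^2}\Big\}
  \leq\frac4d+\frac{24\log^2d}{a^2\sqrt d},
\]
and the theorem follows. \qed

\begin{rem}
In Section~\ref{s:ac} we used only that the shift $W=-z\,\idmat$ is non-random and
satisfies $\|Wy\|_1\leq d\|y\|_1/6$. Hence Theorem~\ref{mainth} holds, with the same
proof, for $M+W$, where $W$ is any fixed complex matrix whose rows and columns have
$\ell_1$-norm at most $d/6$.
\end{rem}

\begin{rem}
Besides the main theorem \eqref{old}, the paper \cite{LLTTY} records refinements in its
Remark~4.9. Up to an absolute constant, the bound $c(dn)^{-2}$ is at least as large as each
of the three bounds on $s_n$ listed there. The exceptional probability in that remark has
the slightly smaller factor $\log^{3/2}d\,\sqrt{\log\log d}$ in place of $\log^2d$. The
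present argument does not give this refinement.
\end{rem}

\end{document}
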